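\documentclass[a4paper]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\gtl}{{\sf GTL}}
\newcommand{\lan}{\mathcal L}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dimp}{\Leftarrow}
\newcommand{\iiff}{\Leftrightarrow}
\newcommand{\nx}{\mathord{\bigcirc}}
\newcommand{\ps}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\lo}[1]{\lfloor #1\rfloor_r}
\newcommand{\hi}[1]{\lceil #1\rceil_r}

\title{A Direct Completeness Proof for G\"odel Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

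\maketitle

\begin{abstract}
G\"odel temporal logic ($\gtl$) combines the tenses `next', `eventually' and `henceforth' with G\"odel--Dummett logic and co-implication.
Aguilera, Di\'eguez, Fern\'andez-Duque and McLean gave a calculus for $\gtl$ and used quasimodels to prove it sound and complete for the real and the bi-relational semantics.
We give a short, self-contained proof of their theorem.
The countermodel is a single sequence of real-valued assignments, and its existence rests on one propositional fact, proved by rescaling the unit interval.
\end{abstract}

\section{Introduction}

In G\"odel temporal logic, the truth value of `eventually $\psi$' is the supremum of the future values of $\psi$.
This supremum need not be attained, and the logic lacks the finite model property~\cite{time}.
The classical route to completeness for linear temporal logic, which ends in a finite model, is therefore unavailable.

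Aguilera, Di\'eguez, Fern\'andez-Duque and McLean~\cite{calculus} nevertheless proved that a natural Hilbert calculus is complete.
They build a canonical Kripke structure and verify its confluence and convexity properties.
They then take a finite quotient, close its successor relation under convexity, and use characteristic formulas to show that the result is a \emph{quasimodel}.
Two theorems of~\cite{time} finish the argument.
The first unwinds a quasimodel into a bi-relational model, by repairing the defects of larger and larger finite grids of paths.
The second turns a bi-relational model into a real one, by a L\"owenheim--Skolem argument and a continuous embedding.
The journal version~\cite{journal} follows the same plan for a richer language, and quasimodels are also used for bi-intuitionistic temporal logic in~\cite{biltl,zenger}.

We prove the theorem of~\cite{calculus}, for the same calculus and both semantics, without these constructions.
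We use real truth values from the start: a \emph{state} assigns real numbers to a finite set of formulas, consistently with the calculus.
The key fact, Proposition~\ref{propMain}, is that for any set $X$ of states and any $r\in[0,1]$ there is a weakest formula $\gamma$ whose value is at most $r$ over $X$.
If $X$ is closed under successors, then $\nx\gamma$ obeys the same bound, so $\nx\gamma$ implies $\gamma$ and the induction axiom applies.
It follows that from any state, each eventuality can be fulfilled up to an arbitrarily small error.
Fulfilling them in turn, with errors tending to zero, gives one path, and this path is the countermodel.

Several ingredients have precedents.
Applying induction to a formula that describes the reachable states is classical (see e.g.~\cite{kp}).
Its G\"odel version is due to~\cite{calculus}, and our formulas $\gamma$ and $\delta$ are counterparts of the formulas $\bigwedge\chi^-$ and $\bigvee\chi^+$ used there.
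Caicedo, Metcalfe, Rodr\'iguez and Rogger~\cite{cmrr} move truth values along order embeddings to deal with unattained suprema in modal logics, and realizing order types step by step in a dense order is familiar from constraint temporal logic~\cite{dd}.
Weakest formulas, in the form of adjoints on the Lindenbaum algebra, are used for classical fixpoint logics by Santocanale and Venema~\cite{sv}.
Lemma~\ref{lemTransfer} comes from~\cite{time}, and Lemma~\ref{lemLind} is a variant of the usual completeness argument for propositional G\"odel logic~\cite{dummett,baaz,hajek}.
Both are proved here in full, and no result of the works just cited is assumed.

\section{Syntax and Semantics}\label{secSem}

We recall the two semantics of~\cite{time,calculus} and observe that both are instances of a single definition.

The language $\lan$ is generated from a countably infinite set $\mathbb P$ of variables by the binary connectives $\wedge,\vee,\imp$ and $\dimp$ (\define{co-implication}) and the tenses $\nx$ (`next'), $\ps$ (`eventually') and $\nec$ (`henceforth').
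For a fixed $p_0\in\mathbb P$ we put $\bot=(p_0\dimp p_0)$ and $\top=(p_0\imp p_0)$.
We write $\neg\alpha$ for $\alpha\imp\bot$, and $\alpha\iiff\beta$ for $(\alpha\imp\beta)\wedge(\beta\imp\alpha)$.
The arrows bind less tightly than $\wedge$ and $\vee$.
Throughout, $*$ ranges over the four binary connectives.

On a linear order with least element $0$ and greatest element $1$, we read $\wedge$ as minimum and $\vee$ as maximum, and set
\[
a\imp b=\begin{cases}1&\text{if }a\le b\\ b&\text{if }a>b,\end{cases}
\qquad\qquad
a\dimp b=\begin{cases}0&\text{if }a\le b\\ a&\text{if }a>b.\end{cases}
\]
These operations satisfy
\begin{equation}\label{eqRes}
c\le(a\imp b)\ \text{ iff }\ c\wedge a\le b,
\qquad
(a\dimp b)\le c\ \text{ iff }\ a\le b\vee c.
\end{equation}
A strictly increasing map that preserves $0$ and $1$ commutes with all four operations.

\begin{defn}[real semantics]
A \define{flow} $(T,S)$ consists of a set $T$ and a map $S\colon T\to T$.
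Let $C$ be a complete linear order.
A \define{$C$-valued model} is a flow together with a map $V\colon\lan\times T\to C$ satisfying
\begin{align*}
V(\alpha*\beta,t)&=V(\alpha,t)*V(\beta,t),
& V(\ps\alpha,t)&=\sup_{n<\omega}V(\alpha,S^n(t)),\\
V(\nx\alpha,t)&=V(\alpha,S(t)),
& V(\nec\alpha,t)&=\inf_{n<\omega}V(\alpha,S^n(t)).
\end{align*}
A formula $\varphi$ is \define{globally true} in the model if $V(\varphi,t)=1$ for all $t$.
A \define{real model} is a $[0,1]$-valued model.
\end{defn}

Any assignment of values on $\mathbb P\times T$ extends uniquely to such a $V$.

\begin{defn}[bi-relational semantics]
A \define{bi-relational model} consists of a linear order $(W,\le)$, a flow $(T,S)$ and sets $\val\alpha\subseteq W\times T$, for $\alpha\in\lan$, subject to the following conditions.
For $p\in\mathbb P$, the set $\val p$ is downward closed in the first coordinate.
The connectives $\wedge$ and $\vee$ are interpreted as intersection and union.
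Finally,
\[
\begin{array}{lcl}
(w,t)\in\val{\alpha\imp\beta}&\text{iff}&\text{no $v\le w$ has }(v,t)\in\val\alpha\setminus\val\beta,\\
(w,t)\in\val{\alpha\dimp\beta}&\text{iff}&\text{some $v\ge w$ has }(v,t)\in\val\alpha\setminus\val\beta,\\
(w,t)\in\val{\nx\alpha}&\text{iff}&(w,S(t))\in\val\alpha,\\
(w,t)\in\val{\ps\alpha}&\text{iff}&(w,S^n(t))\in\val\alpha\text{ for some }n\ge0,\\
(w,t)\in\val{\nec\alpha}&\text{iff}&(w,S^n(t))\in\val\alpha\text{ for all }n\ge0.
\end{array}
\]
Here $\varphi$ is \define{globally true} if $\val\varphi=W\times T$.
\end{defn}

A formula is \define{valid} on a class of models if it is globally true in each of them.
The downward closed subsets of $W$ form a complete linear order $D(W)$ under inclusion, whose suprema are unions and whose infima are intersections.

\begin{lem}\label{lemDown}
Setting $V(\alpha,t)=\{w\mid(w,t)\in\val\alpha\}$ identifies the bi-relational models over $W$ with the $D(W)$-valued models, and preserves global truth.
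\end{lem}

\begin{proof}
The clauses of the two definitions visibly agree, except those for the arrows.
For these, let $A,B\in D(W)$.
We must show that
\[
\{w\mid\text{no $v\le w$ is in }A\setminus B\}
\quad\text{and}\quad
\{w\mid\text{some $v\ge w$ is in }A\setminus B\}
\]
equal $A\imp B$ and $A\dimp B$, respectively.
If $A\subseteq B$, they are $W$ and $\varnothing$, as required.
Otherwise fix $a\in A\setminus B$.
The first set contains $B$, and it omits every $w\notin B$ because $\min\{w,a\}\in A\setminus B$.
The second is contained in $A$, and it contains every $w\in A$ because $\max\{w,a\}\in A\setminus B$.
\end{proof}

\begin{lem}\label{lemTransfer}
If $\varphi$ is not globally true in some real model $(T,S,V)$ with $T$ countable, then $\varphi$ is not valid on the class of bi-relational models.
\end{lem}

\begin{proof}
Remove from $(0,1)$ the countably many values taken by $V$, and call the remaining dense set $W$.
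The map $e(x)=\{w\in W\mid w<x\}$ from $[0,1]$ to $D(W)$ is strictly increasing and preserves $0$ and $1$.
It preserves all suprema, and every infimum that does not belong to $W$.
Thus $(T,S,e\circ V)$ is a $D(W)$-valued model in which $\varphi$ is not globally true, and Lemma~\ref{lemDown} applies.
\end{proof}

\section{The calculus}\label{secAx}

The following is the calculus of~\cite{calculus}, with its original numbering.

\begin{defn}
We write $\vdash\varphi$, and call $\varphi$ a \define{theorem}, if $\varphi$ can be derived using these axioms and rules.
\begin{enumerate}[label=\Roman*.,leftmargin=*]
\item All substitution instances of intuitionistic tautologies.
\item
\begin{enumerate}[label=\alph*.]
\item $\varphi\imp\psi\vee(\varphi\dimp\psi)$
\item From $\varphi\imp\psi$ infer $(\varphi\dimp\theta)\imp(\psi\dimp\theta)$.
\item From $\varphi\imp\psi\vee\gamma$ infer $(\varphi\dimp\psi)\imp\gamma$.
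\end{enumerate}
\item
\begin{enumerate}[label=\alph*.]
\item $(\varphi\imp\psi)\vee(\psi\imp\varphi)$
\item $\neg((\varphi\dimp\psi)\wedge(\psi\dimp\varphi))$
\end{enumerate}
\item
\begin{enumerate}[label=\alph*.]
\item $\neg\nx\bot$
\item $\nx(\varphi\vee\psi)\imp\nx\varphi\vee\nx\psi$
\item $\nx\varphi\wedge\nx\psi\imp\nx(\varphi\wedge\psi)$
\item $\nx(\varphi\imp\psi)\iiff(\nx\varphi\imp\nx\psi)$
\item $\nec(\varphi\imp\psi)\imp(\nec\varphi\imp\nec\psi)$
\item $\nec(\varphi\imp\psi)\imp(\ps\varphi\imp\ps\psi)$
\item $\nec\varphi\imp\varphi\wedge\nx\nec\varphi$
\item $\varphi\vee\nx\ps\varphi\imp\ps\varphi$
\item $\nec(\varphi\imp\nx\varphi)\imp(\varphi\imp\nec\varphi)$
\item $\nec(\nx\varphi\imp\varphi)\imp(\ps\varphi\imp\varphi)$
\end{enumerate}
\item $\nx(\varphi\dimp\psi)\imp(\nx\varphi\dimp\nx\psi)$
\item
\begin{enumerate}[label=\alph*.]
\item From $\varphi$ and $\varphi\imp\psi$ infer $\psi$.
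\item From $\varphi$ infer $\nx\varphi$.
\item From $\varphi$ infer $\nec\varphi$.
\end{enumerate}
\end{enumerate}
\end{defn}

Rule II.c turns $p_0\imp p_0\vee\alpha$ into $\bot\imp\alpha$, so the defined constant $\bot$ behaves as the intuitionistic falsum.
We use I and VI.a without comment.

\begin{prop}\label{propSound}
Every theorem is globally true in every $C$-valued model, and hence in all real and all bi-relational models.
\end{prop}

\begin{proof}
By~\eqref{eqRes}, $C$ is a Heyting algebra, which gives I.
Also by~\eqref{eqRes}, Axiom II.a holds and Rules II.b and II.c preserve global truth.
Group III holds because $C$ is linear.
Axioms IV.a--d, IV.g, IV.h and V, and the rules of VI, are immediate from the definition of a model.

For the four remaining axioms, fix $t$, let $a_n=V(\varphi,S^n(t))$ and $b_n=V(\psi,S^n(t))$, and let $c$ be the value of the antecedent at $t$.
In IV.e and IV.f we have $c\wedge a_n\le b_n$ for all $n$, so $c\wedge\inf a_n\le\inf b_n$ and $c\wedge\sup a_n\le\sup b_n$.
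In IV.i we have $c\wedge a_n\le a_{n+1}$, so by induction $c\wedge a_0\le a_n$ for all $n$, and $c\wedge a_0\le\inf a_n$.
In IV.j we have $c\wedge a_{n+1}\le a_n$, so by induction $c\wedge a_n\le a_0$ for all $n$, and $c\wedge\sup a_n\le a_0$.
In each case~\eqref{eqRes} finishes the verification.
\end{proof}

The next lemma, together with Rule VI.b, is all the temporal reasoning we will need.

\begin{lem}\label{lemDer}\
\begin{enumerate}
\item\label{itHom} $\vdash\nx(\alpha*\beta)\iiff(\nx\alpha*\nx\beta)$ for each binary connective $*$.
\item\label{itInd} If $\vdash\psi\imp\gamma$ and $\vdash\nx\gamma\imp\gamma$, then $\vdash\ps\psi\imp\gamma$.

If $\vdash\delta\imp\psi$ and $\vdash\delta\imp\nx\delta$, then $\vdash\delta\imp\nec\psi$.
\item\label{itFix} $\vdash\ps\psi\iiff\psi\vee\nx\ps\psi$ and $\vdash\nec\psi\iiff\psi\wedge\nx\nec\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
By VI.b and IV.d, $\nx$ is monotone: $\vdash\alpha\imp\beta$ implies $\vdash\nx\alpha\imp\nx\beta$.

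\ref{itHom}. For $\vee$, $\wedge$ and $\imp$, use monotonicity and IV.b--d.
For $\dimp$, one direction is V.
For the other, II.a, monotonicity and IV.b give $\vdash\nx\alpha\imp\nx\beta\vee\nx(\alpha\dimp\beta)$, and we apply II.c.

\ref{itInd}. Apply VI.c to the hypotheses.
In the first case, IV.f gives $\vdash\ps\psi\imp\ps\gamma$ and IV.j gives $\vdash\ps\gamma\imp\gamma$.
In the second, IV.i gives $\vdash\delta\imp\nec\delta$ and IV.e gives $\vdash\nec\delta\imp\nec\psi$.

\ref{itFix}. Let $\gamma=\psi\vee\nx\ps\psi$ and $\delta=\psi\wedge\nx\nec\psi$.
Axioms IV.h and IV.g say that $\vdash\gamma\imp\ps\psi$ and $\vdash\nec\psi\imp\delta$.
By monotonicity it follows that $\vdash\nx\gamma\imp\gamma$ and $\vdash\delta\imp\nx\delta$, so item~\ref{itInd} gives the converse implications.
\end{proof}

\section{Canonical valuations}\label{secCan}

In this section we define the real-valued analogue of a maximal consistent set and show that there are enough of them.

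\begin{defn}
A \define{canonical valuation} is a map $h\colon\lan\to[0,1]$ that gives every theorem the value $1$ and satisfies $h(\alpha*\beta)=h(\alpha)*h(\beta)$ for each binary connective $*$.
\end{defn}

For such an $h$ we have $h(\bot)=0$ and $h(\top)=1$, and $\vdash\alpha\imp\beta$ implies $h(\alpha)\le h(\beta)$.
There are two ways of obtaining new canonical valuations from $h$.
\begin{itemize}
\item The \define{shift} $h'$, defined by $h'(\alpha)=h(\nx\alpha)$, is canonical by VI.b and Lemma~\ref{lemDer}(\ref{itHom}).
\item If $f$ is an increasing bijection of $[0,1]$, then the \define{rescaling} $f\circ h$ is canonical, since $f$ fixes $1$ and commutes with the four operations.
\end{itemize}

\begin{lem}[Lindenbaum lemma]\label{lemLind}
If $\nvdash\varphi$, then $h(\varphi)<1$ for some canonical valuation $h$.
In particular, if $\nvdash\alpha\imp\beta$, then $h(\alpha)>h(\beta)$ for some canonical valuation $h$.
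\end{lem}

\begin{proof}
By Zorn's lemma, there is a set $J\ni\varphi$ that is maximal with the property that no finite disjunction of its members is a theorem.
Let $P=\lan\setminus J$.
By maximality, $J$ is closed under $\vee$, and
\begin{equation}\label{eqMax}
\alpha\in P\quad\text{iff}\quad\vdash\alpha\vee\eta\ \text{ for some }\eta\in J.
\end{equation}
Hence $P$ contains all theorems, is closed under modus ponens, and contains a disjunct of each disjunction that it contains.

Put $\alpha\preceq\beta$ if $(\alpha\imp\beta)\in P$.
This is a preorder, and it is total by III.a.
It has $\bot$ as a least element, and its greatest elements are exactly the members of $P$.
Since $\lan$ is countable and $P\neq\lan$, there is $h\colon\lan\to[0,1]$ with $h(\bot)=0$ and $h(\top)=1$ such that $h(\alpha)\le h(\beta)$ iff $\alpha\preceq\beta$.
Then $h(\alpha)=1$ iff $\alpha\in P$, so theorems receive the value $1$ and $\varphi$ does not.
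By intuitionistic reasoning, $h$ commutes with $\wedge$ and $\vee$.
It remains to treat the arrows.

Suppose that $h(\alpha)>h(\beta)$.
The theorems $\beta\imp(\alpha\imp\beta)$ and $\alpha\wedge(\alpha\imp\beta)\imp\beta$ force $h(\alpha\imp\beta)=h(\beta)$.
Likewise, Axiom II.a and the theorem $(\alpha\dimp\beta)\imp\alpha$, which comes from II.c, force $h(\alpha\dimp\beta)=h(\alpha)$.

Suppose that $h(\alpha)\le h(\beta)$, and let $\varepsilon=(\alpha\imp\beta)$.
Then $\varepsilon\in P$, so $h(\varepsilon)=1$, as required.
By~\eqref{eqMax}, choose $\eta\in J$ with $\vdash\varepsilon\vee\eta$.
As $h(\varepsilon)>h(\eta)$, the previous case gives $h(\varepsilon\dimp\eta)=1$, and so $h(\eta\dimp\varepsilon)=0$ by III.b.
From $\vdash\varepsilon\vee\eta$ and II.a we get $\vdash\varepsilon\vee(\eta\dimp\varepsilon)$, and therefore $\vdash\alpha\imp\beta\vee(\eta\dimp\varepsilon)$.
Now II.c gives $\vdash(\alpha\dimp\beta)\imp(\eta\dimp\varepsilon)$, so $h(\alpha\dimp\beta)=0$.
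\end{proof}

\section{Characteristic formulas}\label{secChar}

From now on, $\Sigma$ is a finite set of formulas that is closed under subformulas and contains $\bot$ and $\top$.
We show that a numerical bound on truth values can be expressed by provable implication.
The argument of this section is purely propositional.

\begin{defn}
A \define{state} is the restriction $h|_\Sigma$ of a canonical valuation $h$ to $\Sigma$.
If $X$ is a set of states, a canonical valuation $h$ is \define{over $X$} if $h|_\Sigma\in X$.
The \define{characteristic formula} of a state $u$ is
\[
\chi(u)=\bigwedge_{u(\sigma)\le u(\tau)}\neg(\sigma\dimp\tau)\ \wedge\bigwedge_{u(\sigma)>u(\tau)}\neg\neg(\sigma\dimp\tau),
\]
where $(\sigma,\tau)$ runs through $\Sigma\times\Sigma$ in a fixed order.
For $r\in[0,1]$, choose $\lo u\in\Sigma$ whose $u$-value is greatest among those $\le r$, and $\hi u\in\Sigma$ whose $u$-value is least among those $\ge r$.
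\end{defn}

The formulas $\lo u$ and $\hi u$ exist because $\bot,\top\in\Sigma$.
For canonical $h$, the value $h(\neg(\sigma\dimp\tau))$ is $1$ if $h(\sigma)\le h(\tau)$, and $0$ otherwise.
So $h(\chi(u))$ is $1$ if $h$ and $u$ order $\Sigma$ in the same way, and $0$ otherwise.
Although there may be infinitely many states, there are only finitely many formulas $\chi(u)$.

\begin{lem}[rescaling]\label{lemScale}
Let $u$ be a state, $h$ a canonical valuation with $h(\chi(u))=1$, $r\in[0,1]$ and $\alpha\in\lan$.
\begin{enumerate}
\item If $h(\alpha)>h(\lo u)$, then some canonical $g$ has $g|_\Sigma=u$ and $g(\alpha)>r$.
\item If $h(\alpha)<h(\hi u)$, then some canonical $g$ has $g|_\Sigma=u$ and $g(\alpha)<r$.
\end{enumerate}
\end{lem}

\begin{proof}
The assignment $h(\sigma)\mapsto u(\sigma)$, for $\sigma\in\Sigma$, is a finite, strictly increasing partial map on $[0,1]$ that fixes $0$ and $1$.
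Any such map extends, by linear interpolation, to an increasing bijection $f$ of $[0,1]$.
We will take $g=f\circ h$, so that $g|_\Sigma=u$.

For the first item, note that $h(\lo u)<1=h(\top)$.
So we may choose $\tau\in\Sigma$ with the least $h$-value strictly above $h(\lo u)$.
Then $u(\tau)>u(\lo u)$, and the choice of $\lo u$ gives
\[u(\lo u)\le r<u(\tau).\]
If $h(\alpha)\ge h(\tau)$, then $g(\alpha)\ge u(\tau)>r$.
Otherwise $h(\alpha)$ lies strictly between the consecutive points $h(\lo u)$ and $h(\tau)$ of the domain of the partial map.
In that case we add the pair $h(\alpha)\mapsto\frac12(r+u(\tau))$ before interpolating.
The map remains strictly increasing, and again $g(\alpha)>r$.

The second item is the same argument with the order of $[0,1]$ reversed.
\end{proof}

\begin{prop}\label{propMain}
Let $X$ be a nonempty set of states and $r\in[0,1]$.
There are formulas $\gamma$ and $\delta$ such that, for every $\alpha\in\lan$,
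\begin{enumerate}
\item $\vdash\alpha\imp\gamma$ if and only if $g(\alpha)\le r$ for all $g$ over $X$, and
\item $\vdash\delta\imp\alpha$ if and only if $g(\alpha)\ge r$ for all $g$ over $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Define
\[
\gamma=\bigwedge_{u\in X}\big(\chi(u)\imp\lo u\big),
\qquad
\delta=\bigvee_{u\in X}\big(\chi(u)\wedge\hi u\big).
\]
Only finitely many distinct conjuncts and disjuncts occur, and we list each of them once.

If $g|_\Sigma=u\in X$, then $g(\chi(u))=1$.
Hence $g(\gamma)\le u(\lo u)\le r$ and $g(\delta)\ge u(\hi u)\ge r$.
This proves both implications from left to right.

Suppose that $\nvdash\alpha\imp\gamma$.
By Lemma~\ref{lemLind}, there are a canonical $h$ and some $u\in X$ with $h(\alpha)>h(\chi(u)\imp\lo u)$.
The right-hand side is less than $1$, so $h(\chi(u))$ is not $0$.
Thus $h(\chi(u))=1$ and $h(\alpha)>h(\lo u)$.
Lemma~\ref{lemScale} now gives $g$ over $X$ with $g(\alpha)>r$.

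Similarly, if $\nvdash\delta\imp\alpha$, there are $h$ and $u\in X$ with $h(\chi(u)\wedge\hi u)>h(\alpha)$.
Then $h(\chi(u))=1$ and $h(\hi u)>h(\alpha)$, and Lemma~\ref{lemScale} gives $g$ over $X$ with $g(\alpha)<r$.
\end{proof}

\section{Completeness}\label{secComp}

We now arrange states into a model.
Write $u\mathrel R v$ if $u=h|_\Sigma$ and $v=h'|_\Sigma$ for some canonical valuation $h$, and let $R^*(u)$ be the set of states reachable from $u$ in zero or more steps.
Every state has an $R$-successor.
If $u\mathrel R v$, then the definition of $h'$ and Lemma~\ref{lemDer}(\ref{itFix}) give
\begin{equation}\label{eqStep}
\begin{aligned}
u(\nx\psi)&=v(\psi)&&\text{if }\nx\psi\in\Sigma,\\
u(\ps\psi)&=\max\{u(\psi),v(\ps\psi)\}&&\text{if }\ps\psi\in\Sigma,\\
u(\nec\psi)&=\min\{u(\psi),v(\nec\psi)\}&&\text{if }\nec\psi\in\Sigma.
\end{aligned}
\end{equation}

\begin{prop}\label{propEv}
Let $u$ be a state.
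\begin{enumerate}
\item If $\ps\psi\in\Sigma$, then $u(\ps\psi)\le\sup\{v(\psi)\mid v\in R^*(u)\}$.
\item If $\nec\psi\in\Sigma$, then $u(\nec\psi)\ge\inf\{v(\psi)\mid v\in R^*(u)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X=R^*(u)$.
If $g$ is over $X$, then so is $g'$, because $g|_\Sigma\mathrel R g'|_\Sigma$.

1. Let $r$ be the supremum, and let $\gamma$ be given by Proposition~\ref{propMain} for $X$ and $r$.
Every $g$ over $X$ has $g(\psi)\le r$, so $\vdash\psi\imp\gamma$.
Since $\vdash\gamma\imp\gamma$, every $g$ over $X$ has $g(\gamma)\le r$.
Applying this to $g'$, we see that every $g$ over $X$ has $g(\nx\gamma)\le r$, so $\vdash\nx\gamma\imp\gamma$.
Lemma~\ref{lemDer}(\ref{itInd}) yields $\vdash\ps\psi\imp\gamma$.
Hence $g(\ps\psi)\le r$ for all $g$ over $X$, and in particular $u(\ps\psi)\le r$.

2. Let $r$ be the infimum, and let $\delta$ be given by Proposition~\ref{propMain} for $X$ and $r$.
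Every $g$ over $X$ has $g(\psi)\ge r$ and $g(\delta)\ge r$, and therefore also $g(\nx\delta)=g'(\delta)\ge r$.
So $\vdash\delta\imp\psi$ and $\vdash\delta\imp\nx\delta$.
Lemma~\ref{lemDer}(\ref{itInd}) yields $\vdash\delta\imp\nec\psi$, whence $u(\nec\psi)\ge r$.
\end{proof}

\begin{prop}\label{propPath}
For every state $u_0$ there is a real model $(\mathbb N,S,V)$, with $S(t)=t+1$, such that $V(\sigma,0)=u_0(\sigma)$ for all $\sigma\in\Sigma$.
\end{prop}

\begin{proof}
Let $\sigma_1,\sigma_2,\ldots$ list $\Sigma$ so that each member occurs infinitely often.
We build a path $u_0\mathrel R u_1\mathrel R\cdots$ in stages.
Suppose that at the start of stage $k\ge1$ the path ends in $u_m$, where $m=m_k$.
\begin{itemize}
\item If $\sigma_k=\ps\psi$, extend the path to some $u_n$, $n\ge m$, with $u_n(\psi)>u_m(\ps\psi)-1/k$.
\item If $\sigma_k=\nec\psi$, extend the path to some $u_n$, $n\ge m$, with $u_n(\psi)<u_m(\nec\psi)+1/k$.
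\end{itemize}
Both are possible by Proposition~\ref{propEv}.
Whatever $\sigma_k$ is, end the stage by adding one more successor, so that $m_k\to\infty$.

Fix $t\in\mathbb N$ and $\ps\psi\in\Sigma$, and let $a=\sup_{n\ge t}u_n(\psi)$.
By~\eqref{eqStep}, for every $m\ge t$,
\[
u_t(\ps\psi)=\max\{u_t(\psi),\ldots,u_{m-1}(\psi),u_m(\ps\psi)\}.
\]
As $m$ is arbitrary, $u_t(\ps\psi)\ge a$.
Taking $m=m_k$, where $\sigma_k=\ps\psi$ and $m_k\ge t$, gives $u_t(\ps\psi)\le a+1/k$.
There are arbitrarily large such $k$, so
\[u_t(\ps\psi)=\sup_{n\ge t}u_n(\psi).\]
The same argument with the order reversed gives $u_t(\nec\psi)=\inf_{n\ge t}u_n(\psi)$ for $\nec\psi\in\Sigma$.

Define $V$ by $V(p,t)=u_t(p)$ for variables $p\in\Sigma$, and $V(p,t)=0$ for the other variables.
By induction on $\sigma\in\Sigma$, we have $V(\sigma,t)=u_t(\sigma)$ for all $t$.
Indeed, states commute with the binary connectives, the case of $\nx$ is the first line of~\eqref{eqStep}, and the cases of $\ps$ and $\nec$ have just been established.
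\end{proof}

The theorem of~\cite{calculus} follows.

\begin{theorem}\label{theoMain}
For every $\varphi\in\lan$, the following are equivalent:
\begin{enumerate}
\item $\vdash\varphi$.
\item $\varphi$ is valid on the class of real models.
\item $\varphi$ is valid on the class of bi-relational models.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item implies the others by Proposition~\ref{propSound}.
Suppose that $\nvdash\varphi$, and let $\Sigma$ be the set of subformulas of $\varphi$, $\bot$ and $\top$.
By Lemma~\ref{lemLind}, some state $u_0$ has $u_0(\varphi)<1$.
Proposition~\ref{propPath} gives a real model on $\mathbb N$ with $V(\varphi,0)<1$, so the second item fails.
By Lemma~\ref{lemTransfer}, so does the third.
\end{proof}

\section{Concluding remarks}

We have proved soundness and completeness of the calculus for $\gtl$ without passing through a finite structure.
Finiteness of $\Sigma$ serves only to make the formulas of Section~\ref{secChar} finite, to rescale, and to list the eventualities.
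The agreement of the two semantics, which is an input to the proof in~\cite{calculus}, is here a consequence of Theorem~\ref{theoMain}.
Co-implication enters through $\chi(u)$, where it provides a two-valued test for the order of two truth values.

Quasimodels yield more than completeness.
They give the {\sc pspace} upper bound of~\cite{time}, which we have not reproved, and they apply to logics without the linearity axioms~\cite{biltl,zenger}, where rescaling is not available.
Nor have we treated the additional tenses of~\cite{journal}.
However, Proposition~\ref{propMain} uses no temporal axiom, so it may be of use for those tenses and for G\"odel versions of other fixed-point logics.

\end{document}
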